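# The completion is an average: a short proof of the $N=4$ decomposition theorem for index one Jacobi forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krauel, Mason, Tuite and Yamskulna proved that a weak Jacobi form $\phi$ of weight zero and index one on a congruence subgroup decomposes into $N=4$ characters, and that the generating function of the multiplicities is mock modular with a universal completion. Their proof rests on Zwegers' transformation theory of Appell–Lerch sums. We give a short proof that needs none of that theory. The completion is the mean value of the elliptic function $\eta^3\phi/\vartheta^2$ for a modular invariant probability measure on the torus. Its modularity is therefore a change of variables.

## 1. The theorem

Let $\tau$ lie in the upper half-plane $\mathbb H$. Write $y=\operatorname{Im}\tau$, $z=u+iv$, $q^s=e^{2\pi i s\tau}$, $\zeta^s=e^{2\pi i sz}$ and $\Lambda=\mathbb Z\tau+\mathbb Z$. The letter $\nu$ always runs over $\frac12+\mathbb Z$, and $s_\nu=(-1)^{\nu-1/2}$. Let $\eta=q^{1/24}\prod_{n\ge1}(1-q^n)$, and put

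$$
\vartheta(z)=i\sum_\nu s_\nu\,q^{\nu^2/2}\zeta^\nu,\qquad
\mu(z)=\frac{i\zeta^{1/2}}{\vartheta(z)}\sum_{n\in\mathbb Z}\frac{(-1)^nq^{n(n+1)/2}\zeta^n}{1-\zeta q^n}.
$$

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in \mathrm{SL}_2(\mathbb Z)$ write $j=c\tau+d$.

**Characters.** The Ramond characters of the $N=4$ algebra of central charge $6$ are [EH, KMTY]

$$
\operatorname{ch}_{\frac14,0}=\frac{\vartheta^2\mu}{\eta^3},\qquad
\operatorname{ch}_{\frac14,\frac12}=q^{-1/8}\frac{\vartheta^2}{\eta^3}-2\operatorname{ch}_{\frac14,0},\qquad
\operatorname{ch}_{\frac14+n,\frac12}=q^{n-1/8}\frac{\vartheta^2}{\eta^3}\quad(n>0).
$$

**Jacobi forms.** Let $\Gamma\le \mathrm{SL}_2(\mathbb Z)$ have finite index. A *weak Jacobi form of weight $0$ and index $1$* on $\Gamma\ltimes\mathbb Z^2$ is a holomorphic function $\phi(z;\tau)$ on $\mathbb C\times\mathbb H$ with the following properties. First,

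$$
\phi(z+1)=\phi(z),\qquad \phi(z+\tau)=q^{-1}\zeta^{-2}\phi(z). \tag{1}
$$

Second, the function $(\phi|\gamma)(z;\tau)=e^{-2\pi icz^2/j}\phi(z/j;\gamma\tau)$ equals $\phi$ for $\gamma\in\Gamma$. Third, for every $\gamma\in\mathrm{SL}_2(\mathbb Z)$, the Fourier expansion of $\phi|\gamma$ has no negative powers of $q$.

Fix $N\ge1$ such that the exponents of $q$ in $\phi$ lie in $\frac1N\mathbb Z$. The function $\chi=\phi(0;\tau)$ is a holomorphic modular form of weight $0$, so it is constant.

By (1), the coefficients $a_\ell$ of $\zeta^\ell$ in $\phi$ satisfy $a_{\ell+2}=q^{\ell+1}a_\ell$. This gives the theta decomposition

$$
\phi=f_0\Theta_0+f_1\Theta_1,\qquad \Theta_r(z)=\sum_{\ell\equiv r\ (2)}q^{\ell^2/4}\zeta^\ell ,
$$

with $f_r$ depending only on $\tau$. The function $M=\vartheta^2\mu$ is also entire in $z$ and satisfies (1), as we check in Step 1. So it defines functions $S_0,S_1$ of $\tau$ by

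$$
M=S_0\Theta_0+S_1\Theta_1 .
$$

**The completion term.** Put

$$
C(\tau)=\frac12\sum_\nu s_\nu\operatorname{sgn}(\nu)\,\beta(2\nu^2y)\,q^{-\nu^2/2},\qquad
\beta(x)=\int_x^\infty t^{-1/2}e^{-\pi t}\,dt=2\int_{\sqrt x}^\infty e^{-\pi t^2}dt .
$$

Shifting $t$ by $x$ in the first integral gives $\beta(x)\le e^{-\pi x}\beta(0)=e^{-\pi x}$. Hence

$$
\beta(2\nu^2y)\,\bigl|q^{-\nu^2/2}\bigr|\le e^{-\pi\nu^2y}. \tag{2}
$$

A holomorphic function on $\mathbb H$ is *mock modular of weight $\frac12$* if, after adding the non-holomorphic Eichler integral of a modular form of weight $\frac32$ (its shadow), it transforms with weight $\frac12$ and grows at most exponentially at the cusps [DMZ, §7].

**Theorem** ([KMTY, Theorem 1.1]). *Let $\phi$ be a weak Jacobi form of weight $0$ and index $1$ on $\Gamma\ltimes\mathbb Z^2$.*

*(i) There are unique constants $A_0$ and $B_n$, $n\in\frac1N\mathbb Z_{\ge0}$, such that*
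$$
\phi=A_0\operatorname{ch}_{\frac14,0}+\sum_nB_n\operatorname{ch}_{\frac14+n,\frac12}.
$$
*The coefficient function $F^\phi=\sum_nB_nq^{n-1/8}$ equals $f_0S_1-f_1S_0$.*

*(ii) $F^\phi$ is a mock modular form of weight $\frac12$ on $\Gamma$, with the multiplier system of $\eta^{-3}$ and with completion*
$$
\widehat F^\phi=F^\phi+\chi C .
$$

**Conventions.** In [KMTY], $\Gamma$ is a congruence subgroup and the exponents are written as integers, which is the case $N=1$. We allow any $N$, so that subgroups not containing $\tau\mapsto\tau+1$ are fully covered.

Our $\mu$ is that of [EH], for which $\operatorname{ch}_{\frac14,0}(0)=1$. This is the normalization that [KMTY] adopt and compute with, although their displayed definition has $\theta_1=-\vartheta$ in the denominator.

## 2. Earlier proofs, and what is new

Part (i) is elementary. The difficulty lies in (ii). For $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $\chi\ne0$, it is equivalent to Zwegers' theorem that $\widehat\mu=\mu-C$ transforms with weight $\frac12$. The known routes are as follows.

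1. **Mordell integrals.** The proof in [KMTY] quotes [Z, Theorem 1.11], as does the earlier treatment of the K3 elliptic genus by Eguchi and Hikami [EH]. Zwegers extends $\mu$ and $C$ to functions of an additional elliptic variable. He characterizes the Mordell integral by two difference equations. He then shows separately that the failure of each extension to be modular is this integral. For $C$ this includes a $\bar\partial$-computation to prove that the failure is holomorphic. See [Z, Propositions 1.2, 1.4, 1.5, 1.9, 1.10 and Lemma 1.8].

2. **General theories.** One can instead quote Zwegers' theory of indefinite theta series [Z, Chapter 2], which [KMTY] apply to $S_0,S_1$. One can also quote the theory of meromorphic Jacobi forms [Z, Chapter 3], [DMZ, §8].

3. **Reduction to one function.** Writing $\phi$ in terms of the standard forms $\phi_{0,1}$ and $\phi_{-2,1}$ reduces (ii) to the mock modularity of the Mathieu moonshine function $H$. This is short, but leaves the same difficulty. The recent paper of Pavlovic and Zwegers relates $H$, $\mu$ and $\wp$, and quotes the transformation of $\widehat\mu$ from [Z]; see [PZ, Propositions 2.3 and 4.1].

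4. **Lattice sums.** Eguchi and Sugawara write completed Appell–Lerch sums as Gaussian-damped sums over $\Lambda$ that are visibly modular [ES1], [ES2, (3.51)]. The work then lies in identifying the double series with the completed function [ES1, Appendix C]. Li has announced a proof of Zwegers' theorem by Poisson summation [Li].

We replace all of this by one formula. Let

$$
\rho(z;\tau)=\sqrt{2/y}\;|\vartheta(z)|^2e^{-2\pi v^2/y},\qquad
\langle h\rangle=\iint_{\mathbb C/\Lambda}h\,\rho\;du\,dv .
$$

We show that $\langle1\rangle=1$ and $\langle\mu\rangle=C$, and hence that

$$
\boxed{\ \widehat F^\phi=\bigl\langle\,\eta^3\phi/\vartheta^2\,\bigr\rangle .\ } \tag{3}
$$

To our knowledge, this formula and the resulting proof of (ii) are new.

The proof needs no additional elliptic variable, Mordell integral, indefinite theta series or lattice resummation. It never computes how $\mu$, $C$, $f_r$ or $S_r$ behave under a modular transformation. Its one analytic computation consists of expanding a geometric series and completing a square, and it produces $C$ without having to guess it. All $\gamma$ and all cusps are treated at once.

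The tools themselves are classical. The Hermitian weight $e^{-2\pi v^2/y}$ and the unfolding are those of the Petersson product of theta functions; compare [EZ, §5]. Appell–Lerch sums are treated as sums of translates in [DMZ, §8]. Step 1 below is a condensed form of the determinant argument of [KMTY].

We quote only the following textbook facts about $\vartheta$ and $\eta$, collected in [Z, Proposition 1.3] and [PZ, Proposition 2.1].

- **(T1)** $\vartheta(z+1)=-\vartheta(z)$, and $\vartheta(z+n\tau)=(-1)^nq^{-n^2/2}\zeta^{-n}\vartheta(z)$ for $n\in\mathbb Z$.
- **(T2)** The zeros of $\vartheta$ are simple and form the set $\Lambda$, and $\vartheta'(0)=-2\pi\eta^3$.
- **(T3)** With $\varepsilon=\varepsilon(\gamma)$ a root of unity,
$$
\eta(\gamma\tau)=\varepsilon j^{1/2}\eta(\tau),\qquad
\vartheta(z/j;\gamma\tau)=\varepsilon^3j^{1/2}e^{\pi icz^2/j}\vartheta(z;\tau).
$$

## 3. Proof of the theorem

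By (T1), the series defining $\vartheta$ and $\mu$ say exactly that

$$
1=\sum_{n\in\mathbb Z}\frac{g_1}{\vartheta}(z+n\tau),\qquad
\mu(z)=\sum_{n\in\mathbb Z}\frac{g_2}{\vartheta}(z+n\tau), \tag{4}
$$

where

$$
g_1=iq^{1/8}\zeta^{1/2},\qquad g_2=\frac{i\zeta^{1/2}}{1-\zeta}.
$$

Both $g_1/\vartheta$ and $g_2/\vartheta$ have period $1$. In particular, $\mu$ is elliptic.

### Step 1. The decomposition

The function $\vartheta\mu$ has only simple poles, all in $\Lambda$. Its pole at $0$ is that of $g_2$, with residue $-1/(2\pi)$. By (T1) and (T2), $M=\vartheta^2\mu$ is therefore entire, satisfies (1), and has $M(0)=\eta^3$.

Square the series for $\vartheta$ and put $\ell=\nu+\nu'$, $k=\nu-\nu'$. This gives

$$
\vartheta(z)^2=\sum_{\ell+k\text{ odd}}(-1)^\ell q^{(\ell^2+k^2)/4}\zeta^\ell=\Theta_1(0)\Theta_0(z)-\Theta_0(0)\Theta_1(z).
$$

Set $F=f_0S_1-f_1S_0$. Inserting the theta decompositions of $\phi$ and $M$ and multiplying out, we get

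$$
M(0)\phi(z)-\phi(0)M(z)=F\cdot\bigl(\Theta_1(0)\Theta_0(z)-\Theta_0(0)\Theta_1(z)\bigr)=F\,\vartheta(z)^2 .
$$

In other words,

$$
\frac{\eta^3\phi}{\vartheta^2}=F+\chi\mu . \tag{5}
$$

To expand $F$, put $z=\frac12$ in (5). We have

$$
\vartheta(\tfrac12)=-2q^{1/8}(1+q+q^3+\cdots),\qquad
(\vartheta\mu)(\tfrac12)=-\frac12-2\sum_{n\ge1}\frac{q^{n(n+1)/2}}{1+q^n},
$$

and $\vartheta(\frac12)\ne0$ by (T2). So $q^{1/8}F$ is a holomorphic function of $q^{1/N}$ on the whole unit disc. That is, $F=\sum_nB_nq^{n-1/8}$ on $\mathbb H$, with $n\in\frac1N\mathbb Z_{\ge0}$.

Multiplying (5) by $\vartheta^2/\eta^3$ now gives the character expansion, with $A_0=\chi+2B_0$. In any such expansion, setting $z=0$ forces $A_0-2B_0=\chi$, and then (5) forces $F^\phi=F$. This proves (i).

### Step 2. Two averages

By (T1), $\rho$ is $\Lambda$-periodic. Since $|\vartheta|^2$ cancels double poles on $\Lambda$, the average $\langle h\rangle$ has a bounded integrand for each of $h=1$, $\mu$ and $\eta^3\phi/\vartheta^2$.

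**Lemma.** $\langle1\rangle=1$ *and* $\langle\mu\rangle=C$.

*Proof.* The translates by $\mathbb Z\tau$ of a period parallelogram tile the cylinder $\mathbb C/\mathbb Z$. So by (4) the two averages unfold to

$$
\sqrt{2/y}\int_{-\infty}^\infty\!\int_0^1 g\,\overline{\vartheta}\;e^{-2\pi v^2/y}\,du\,dv,\qquad g=g_1,\ g_2 . \tag{6}
$$

The unfolding is justified because (6) converges absolutely. Indeed, $g\overline\vartheta$ is locally bounded, and $|\vartheta|e^{-\pi v^2/y}$ is bounded by periodicity. So the integrand is $O(e^{\pi|v|-\pi v^2/y})$.

Orthogonality of exponentials in $u$, together with $\overline{q^{\nu^2/2}}=q^{-\nu^2/2}e^{-2\pi\nu^2y}$, gives

$$
\int_0^1 i\zeta^\nu\,\overline\vartheta\;e^{-2\pi v^2/y}\,du
=s_\nu\,\overline{q^{\nu^2/2}}\;e^{-4\pi\nu v-2\pi v^2/y}
=s_\nu\,q^{-\nu^2/2}\,e^{-2\pi(v+\nu y)^2/y}. \tag{7}
$$

For $g_1$, take $\nu=\frac12$ in (7) to get

$$
\langle1\rangle=\sqrt{2/y}\int_{-\infty}^\infty e^{-2\pi(v+y/2)^2/y}\,dv=1 .
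$$

For $g_2$, the geometric series gives

$$
g_2=\sum_{\nu:\ \nu v>0}\operatorname{sgn}(\nu)\,i\zeta^\nu ,
$$

uniformly in $u$ for each fixed $v\ne0$. So the Gaussian in (7) is now integrated only over the half-line $\nu v>0$. The substitution $t=\sqrt{2/y}\,|v+\nu y|$ yields

$$
\langle\mu\rangle=\sum_\nu s_\nu\operatorname{sgn}(\nu)\,q^{-\nu^2/2}\int_{|\nu|\sqrt{2y}}^\infty e^{-\pi t^2}dt=C .
$$

The sum over $\nu$ and the integral over $v$ may be interchanged by (2). $\square$

Averaging (5) now gives $\langle\eta^3\phi/\vartheta^2\rangle=F^\phi+\chi C$, which is (3).

### Step 3. Change of variables

Let $\gamma\in\mathrm{SL}_2(\mathbb Z)$. Put $\tau'=\gamma\tau$, $y'=\operatorname{Im}\tau'=y/|j|^2$ and $z'=z/j=u'+iv'$. The map $z\mapsto z'$ identifies $\mathbb C/\Lambda$ with $\mathbb C/(\mathbb Z\tau'+\mathbb Z)$, and

$$
\frac{du'\,dv'}{y'}=\frac{du\,dv}{y},\qquad
\frac{v'^2}{y'}=\frac{v^2}{y}-\operatorname{Im}\frac{cz^2}{j}.
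$$

To check the second identity, substitute $z=jz'$ and use $\operatorname{Im}j=cy$. With (T3), these identities show that the measure is invariant:

$$
\rho(z';\tau')\,du'\,dv'=\rho(z;\tau)\,du\,dv . \tag{8}
$$

Also by (T3),

$$
\frac{\eta^3\phi}{\vartheta^2}(z';\tau')=\varepsilon^{-3}j^{1/2}\;\frac{\eta^3\,(\phi|\gamma)}{\vartheta^2}(z;\tau).
$$

Now $\phi|\gamma$ is a weak Jacobi form for $\gamma^{-1}\Gamma\gamma$, so (3) applies to it as well. Integrating the last identity against (8) gives

$$
\widehat F^\phi(\gamma\tau)=\varepsilon(\gamma)^{-3}(c\tau+d)^{1/2}\,\widehat F^{\phi|\gamma}(\tau). \tag{9}
$$

For $\gamma\in\Gamma$ we have $\phi|\gamma=\phi$, and (9) is the required transformation law. For arbitrary $\gamma$, part (i) and (2) give $\widehat F^{\phi|\gamma}=O(e^{\pi y/4})$ as $y\to\infty$. This is the growth condition at the cusp $\gamma\infty$.

Finally, $C$ is an Eichler integral. By (T2), $\eta^3=\sum_\nu s_\nu\,\nu\,q^{\nu^2/2}$. Termwise integration, justified by (2), gives

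$$
C(\tau)=\frac12\int_{2y}^\infty\frac{\eta(it-\tau)^3}{\sqrt t}\,dt
=\frac1{2i}\int_{-\bar\tau}^{i\infty}\frac{\eta(w)^3}{\sqrt{-i(w+\tau)}}\,dw .
$$

So $F^\phi$ is mock modular of weight $\frac12$ on $\Gamma$, with shadow a multiple of $\eta^3$ and completion $F^\phi+\chi C$. This proves (ii). $\blacksquare$

## 4. A by-product

The case of Zwegers' theorem that [KMTY] take as input also follows from the Lemma. Let $\wp$ be the Weierstrass function of $\Lambda$.

**Corollary.** *We have*
$$
\widehat\mu=\mu-\langle\mu\rangle=\frac{\wp-\langle\wp\rangle}{4\pi^2\eta^3}.
$$
*Consequently, $\widehat\mu(z/j;\gamma\tau)=\varepsilon^{-3}j^{1/2}\,\widehat\mu(z;\tau)$ for all $\gamma\in\mathrm{SL}_2(\mathbb Z)$.*

*Proof.* By (T2) and $M(0)=\eta^3$, the elliptic function $\mu-\wp/(4\pi^2\eta^3)$ has at most one simple pole modulo $\Lambda$. It is therefore constant, and so equals its own average. This gives the formula. Since $\wp(z/j;\gamma\tau)=j^2\wp(z;\tau)$, the average $\langle\wp\rangle$ has weight $2$ by (8). The transformation law now follows from (T3). $\square$

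Thus completing $\mu$ means subtracting its mean.
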